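\documentclass[11pt]{amsart}
\usepackage{amssymb,palatino}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{{}^{b^m}TM}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Singular Reeb flows without periodic orbits]{Contact forms with singularities: Reeb flows without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Weinstein conjecture survives when the contact form is allowed to be singular. In every odd dimension, one singular point is enough to destroy it. On the complement of a point in a closed manifold, and more generally on the interior of a compact manifold with connected boundary, every almost contact structure is homotopic to a contact structure with a \emph{complete} Reeb flow without periodic orbits. In dimension three we prove the analogous result for $b^m$-contact forms: for any prescribed critical surface and any formal class, there is a $b^m$-contact form with no periodic orbit away from the critical surface. As a consequence, every contact structure that is overtwisted at infinity on the interior of a compact $3$-manifold has a complete Reeb flow without periodic orbits.
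\end{abstract}

\maketitle

\section{Introduction}

The Weinstein conjecture asserts that every Reeb flow on a closed manifold has a periodic orbit. It holds in dimension three \cite{Ta} and for overtwisted structures \cite{Ho,AH,BEM}. For certain non-compact energy hypersurfaces, periodic orbits are forced by the topology, provided that the behavior at infinity is controlled \cite{BPV,SZ}.

Miranda and Oms \cite{MO1} introduced $b^m$-contact forms, which have a pole of order $m$ along a critical hypersurface $Z$ and appear in celestial mechanics. Their Reeb flow is tangent to $Z$, and hence complete on the complement of $Z$. They asked whether this flow always has periodic orbits, and whether these are to be found on $Z$ or away from it. On $Z$ they exist in dimensions three and five \cite{MO2,CO,dPW}. Away from $Z$ the evidence has pointed both ways. Some particular manifolds carry forms with no such orbit \cite{MO2,FMOP}, and related examples occur on leaves of contact foliations \cite{dPP}. On the other hand, an overtwisted disk does produce periodic orbits if the form is $\R^+$-invariant near $Z$ \cite{MO2,dPW}. One could thus hope that periodic orbits are forced by a complicated enough topology, or by overtwistedness alone.

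In this article we show that neither is the case. We call a flow on a non-compact manifold \emph{escaping} if it is complete and each orbit is a proper map from $\R$. Such a flow has no periodic orbit, and no non-empty compact invariant set.

\begin{mainthm}\label{thm:A}
Let $N$ be the interior of a compact connected manifold of dimension $2n+1\geq3$ with non-empty connected boundary. Every almost contact structure on $N$ is homotopic to that of a contact form whose Reeb flow is escaping.
\end{mainthm}

In particular, every closed connected almost contact manifold carries a contact form with one singular point whose Reeb flow extends to a continuous flow with one fixed point and no other closed orbit.

The content of Theorem \ref{thm:A} is completeness. Gromov's $h$-principle easily gives a Reeb field along which some function increases, but its orbits reach infinity in finite time. A Reeb field cannot be slowed down at will, because rescaling the contact form changes its direction.

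In dimension three we can also control the singularity.

\begin{mainthm}\label{thm:B}
Let $M$ be a closed connected orientable $3$-manifold, $Z\subset M$ a non-empty closed two-sided surface and $m\geq1$. Assume that $\bT$ is oriented. Then every nowhere vanishing section of $\bT$ is homotopic to the Reeb field of a positive $b^m$-contact form $\alpha$ such that:
\begin{enumerate}
\item the Reeb flow is escaping on $M\setminus Z$;
\item near $Z$, the form $\alpha$ differs from an $\R^+$-invariant form by a form that vanishes to infinite order along $Z$;
\item the Reeb field, as a vector field on $M$, has finitely many zeros;
\item $\ker\alpha$ is overtwisted in every neighbourhood of every end of $M\setminus Z$.
\end{enumerate}
\end{mainthm}

The orientability of $\bT$ is necessary, and it holds whenever $Z$ has a global defining function. Without the dynamical conclusion, existence in each formal class is due to Cardona and Oms \cite{CO}, for $m=1$.

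Items (2) and (4) show that the invariance hypothesis in the singular version of Hofer's theorem \cite{MO2} cannot be weakened to invariance up to infinite order. Item (2) is optimal, since invariant forms always have periodic orbits away from $Z$ (Proposition \ref{prop:convex}). The formal class cannot be replaced by a prescribed structure (Proposition \ref{prop:geod}). On open manifolds, however, a large class of structures can be prescribed.

\begin{maincor}\label{cor:C}
Let $N$ be the interior of a compact connected $3$-manifold with non-empty boundary. Every cooriented contact structure on $N$ that is overtwisted at infinity is defined by a contact form whose Reeb flow is escaping.
\end{maincor}

Both theorems are proved by sending the critical points of a Morse function to infinity. Orbits that pass close to them are delayed by being made to wind, as they would near a hyperbolic periodic orbit. The classical ideas that we use are the $h$-principles of \cite{Gr,BEM}, Thurston's patching of fibrewise forms \cite{Th}, the criterion of Sullivan and McDuff for contact type \cite{Su,McD}, and the Pontryagin construction as in the Lutz--Martinet theorem \cite{Ge}. Our results do not decide the Weinstein conjecture for smooth forms, and we do not know whether Theorem \ref{thm:B} holds in higher dimensions.

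\medskip
\textbf{Organization of this article:} Section \ref{sec:examples} gives two situations in which periodic orbits are unavoidable, and Section \ref{sec:prelim} collects the tools that we need. In Section \ref{sec:cut} we realize deformations of exact symplectic manifolds by complete Reeb flows, and in Section \ref{sec:A} we deduce Theorem \ref{thm:A} for $n\geq2$. Sections \ref{sec:adapted} and \ref{sec:B} are independent of these two, and contain the proofs of the three-dimensional statements. We end with some open problems.

\section{Motivating examples}\label{sec:examples}

Fix a tubular neighbourhood $Z\times[-1,1]$ of $Z$ with coordinate $z$. Over it, the bundle $\bT$ is spanned by $z^m\partial_z$ and $TZ$. A \emph{$b^m$-contact form} is a section $\alpha$ of the dual bundle with $\alpha\wedge(d\alpha)^n\neq0$. It is \emph{$\R^+$-invariant}, or convex, if near $Z$
\[
\alpha=u\,\frac{dz}{z^m}+\beta,\qquad u\in C^\infty(Z),\quad\beta\in\Omega^1(Z).
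\]

\subsection{Invariant forms}
In dimension three, invariance alone forces periodic orbits.

\begin{proposition}\label{prop:convex}
Every $\R^+$-invariant $b^m$-contact form on a closed $3$-manifold has a cylinder of periodic orbits away from $Z$.
\end{proposition}

\begin{proof}
On one side of $Z$ write $\alpha=u\,dt+\beta$ and $R=X+g\partial_t$. Then
\[
du(X)=0,\qquad \iota_Xd\beta=g\,du,\qquad gu+\beta(X)=1.
\]
The zeros of $X$ are the critical points of $u$, and $\{u=0\}$ is a non-empty regular level \cite{MO1,CO}. Let $C_c\subset\{u=c\}$, for $c_-<c<c_+$, be a maximal family of regular level circles through a component of $\{u=0\}$. Let $T(c)$ be the period of $X$ on $C_c$, let $L(c)=\int_{C_c}\beta$, and let $D(c)$ be the integral of $g$ over one period. The equations give $T=L+cD$ and $L'=-D$. It is enough to find a zero of $D$.

Suppose that there is none. Replacing $(u,t)$ by $(-u,-t)$ if needed, we have $D<0$. For $c\geq0$ it follows that $L(c)\geq L(0)>0$ and $T(c)\leq L(c)\leq L(0)+\int_Z|d\beta|$. So, as $c\to c_+$, a sequence of the circles $C_c$ converges to a non-constant periodic orbit of $X$. This is a regular level circle, which contradicts maximality.
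\end{proof}

\subsection{The $b$-geodesic flow}
Let $Q$ be a closed connected manifold with a non-empty two-sided hypersurface $Z_0$ and a $b$-metric equal to $dz^2/z^2+g_0$ near $Z_0$. Its unit $b$-cotangent bundle has a canonical $b$-contact form $\alpha_0$ \cite{MO1}.

\begin{proposition}\label{prop:geod}
Suppose that some loop in $Q\setminus Z_0$ is not freely homotopic in $Q$ to a loop in $Z_0$. Then, for every smooth $F>0$, the form $F\alpha_0$ has a periodic orbit away from the critical set.
\end{proposition}

\begin{proof}
Let $\ell$ be the length of the loop, and let $F<C$. Truncate the cylindrical ends of $Q\setminus Z_0$ at a large length $L+1$ and glue them back together. The part of the contact manifold up to length $L$ extends to a fibrewise star-shaped hypersurface in the open disk bundle of radius $C$ in $T^*Q$.

By Weber's theorem \cite{We}, a Hamiltonian with compact support in this disk bundle that is at least $C\ell$ on the zero section has a $1$-periodic orbit in the class of the loop. Apply this to a function of the homogeneous Hamiltonian of the hypersurface. We get a Reeb orbit in that class with period at most $C\ell+1$. It is not contained in the necks, and the Reeb field of $F\alpha_0$ moves along the ends with bounded speed. For large $L$ the orbit therefore stays below length $L$.
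\end{proof}

\section{Preliminaries}\label{sec:prelim}

We use three flexibility theorems.

\begin{theorem}[\cite{Gr,EM}]\label{thm:gromov}
Let $W$ be a compact manifold and $P\subset\Int W$ a compact domain, possibly empty, such that every component of $W\setminus P$ meets $\partial W$. The $1$-forms $\lambda$ on $W$ with $d\lambda$ symplectic satisfy the parametric $h$-principle relative to $P$, the formal objects being the non-degenerate $2$-forms.
\end{theorem}

\begin{theorem}[\cite{BEM}]\label{thm:bem}
Every almost contact structure on a closed manifold is homotopic to a contact structure.
\end{theorem}

A contact structure is \emph{overtwisted at infinity} if it is overtwisted in every neighbourhood of every end.

\begin{theorem}[\cite{El}]\label{thm:eliashberg}
Two positive contact structures on an open oriented $3$-manifold that are overtwisted at infinity and homotopic as plane fields are diffeomorphic.
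\end{theorem}

The next lemma is a version of the Sullivan--McDuff criterion.

\begin{lemma}\label{lem:average}
Let $\lambda$ be a $b^m$-form of degree one on a closed $3$-manifold $M$, with $d\lambda$ nowhere zero. Let $V$ be a section of $\bT$ that spans $\ker d\lambda$. Assume that $\lambda(V)=1$ near $Z$ and that $V$ is escaping on $M\setminus Z$. Then there is a function $F$, vanishing near $Z$, such that $\lambda+dF$ is $b^m$-contact and its Reeb field is a positive multiple of $V$.
\end{lemma}

\begin{proof}
Let $\phi_s$ be the flow of $V$ on $M$ and let $g=\lambda(V)$. By Poincar\'e recurrence, all invariant probability measures are supported on $Z$. Hence $g_T=\frac1T\int_0^Tg\circ\phi_s\,ds$ tends uniformly to $1$. The function
\[
F=\frac1T\int_0^T\!\!\int_0^s(g-1)\circ\phi_r\,dr\,ds
\]
vanishes near the invariant set $Z$, and $(\lambda+dF)(V)=g_T>0$ for large $T$.
\end{proof}

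\section{Cutting a Reeb flow}\label{sec:cut}

If $(X,\lambda)$ is any exact symplectic manifold, the Reeb flow of $\lambda+dt$ on $X\times\R$ is escaping. We describe three ways of changing $(X,\lambda)$ as $t$ increases without losing this property.

\begin{definition}\label{def:cut}
Two exact symplectic manifolds $(X^-,\lambda^-)$ and $(X^+,\lambda^+)$ without boundary \emph{differ by a cut} if they have in common an open set $U$ and a closed set $C=\Sigma\times[r_1,r_2]$, with $r_1>0$, such that:
\begin{itemize}
\item $\lambda^-=\lambda^+$ on $U\cup C$;
\item $\lambda^\pm=r\lambda_\Sigma$ on $C$, where $\lambda_\Sigma$ is a contact form whose Reeb field $R_\Sigma$ is complete;
\item the frontier of $U$ in $X^\pm$ is $\Sigma\times\{r_0\}$, with $r_1<r_0<r_2$, and $U$ lies on exactly one side of each of its components.
\end{itemize}
We write $V^\pm=X^\pm\setminus U$. The \emph{trace} of the cut is the manifold
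\[
\big(X^-\times(-\infty,0)\big)\cup\big(U\times\{0\}\big)\cup\big(X^+\times(0,\infty)\big).
\]
\end{definition}

The manifold $\Sigma$ need not be compact, and $R_\Sigma$ may have periodic orbits.

\begin{lemma}\label{lem:cut}
The trace of a cut has a contact form $\alpha$, equal to $\lambda^\pm+dt$ for $\pm t\geq1$, such that $d\alpha$ restricts to $d\lambda^\pm$ on the levels of $t$. Its Reeb field is complete, and $t$ has positive derivative along it.
\end{lemma}

\begin{proof}
Choose $\rho:X^\pm\to[0,1]$ that vanishes exactly on $V^\pm$, depends only on $r$ on each component of $C$, and equals $1$ near the closure of $U\setminus C$. Let $\chi\geq0$ be supported in $(-1,1)$ with $\chi(0)>0$. The function
\[
E=\frac{\chi(t)(1-\rho)}{t^2+\rho}
\]
is smooth on the trace. Over $C$, let $G(r,t)$ be the primitive of $E/r^2$ in $r$ that vanishes at the end of $[r_1,r_2]$ lying in $U$. Let $\psi(r)$ be equal to $1$ on the side of $U$ and near $r_0$, and to $0$ near the other end. Put $f=-r\psi G$ over $C$ and $f=0$ elsewhere. Then
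\[
f-rf_r=\psi E+r^2\psi'G.
\]
Thus $E-(f-rf_r)$ is supported over the interior of $V^\pm$. There the half-lines $t<0$ and $t>0$ are separate, so we can solve $F_t=E-(f-rf_r)$ with $F=0$ for $|t|\geq1$. Over $C$ the function $F$ depends only on $(r,t)$, and outside $C$ it depends locally only on $t$. Define
\[
\alpha=\lambda^\pm+(1+f)\,dt+dF.
\]
The kernel of $d\alpha$ is spanned by $\partial_t-f_rR_\Sigma$, on which $\alpha$ takes the value $1+f-rf_r+F_t=1+E$. Hence $\alpha$ is contact, and
\[
R_\alpha=\frac{\partial_t-f_rR_\Sigma}{1+E}.
\]
Outside $C$ the orbits are vertical. Over $C$ they preserve $r$, and they follow the complete flow of $R_\Sigma$ with a speed that depends only on $(r,t)$. So an orbit could fail to be complete only by reaching $t=0$ over $V^\pm$. This takes infinite time, because $E=\chi(t)/t^2$ there.
\end{proof}

The two other moves have trace $X\times\R$, and the same conclusions hold for them.
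\begin{itemize}
\item To pass from $\lambda$ to $\lambda+dF$ with $F$ bounded, use $\lambda+d(\chi(t)F)+dt$, where $\chi$ goes slowly from $0$ to $1$.
\item To follow a path $\lambda_s$ of primitives of symplectic forms that is constant outside a compact set, use $\lambda_{\chi(t)}+dt$ with the same kind of $\chi$. The Reeb field is $\partial_t$ outside a compact set.
\end{itemize}
A finite sequence of moves of the three kinds is called a \emph{chain}. Stacking the traces gives a contact manifold whose Reeb field $R$ is complete and satisfies $dt(R)>0$. No orbit has a limit point, so \emph{the trace of a chain has an escaping Reeb flow}.

The paths given by Theorem \ref{thm:gromov} are uncontrolled near the boundary. The main point is that they can nevertheless be realized by chains.

\begin{proposition}\label{prop:path}
Let $W$ be a compact manifold with boundary, and let $\lambda_s$, $s\in[0,1]$, be $1$-forms on $W$ with $d\lambda_s$ symplectic. There are an open manifold $X\supset\Int W$, obtained by attaching a collar along an open subset of $\partial W$, and a chain on $X$ from an extension of $\lambda_0$ to an extension of $\lambda_1$. Its trace is diffeomorphic to $\Int W\times\R$ by a map preserving the levels, and the symplectic forms on the levels are homotopic to the given path.
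\end{proposition}

\begin{proof}
Let $Y=\partial W$. Take a collar $Y\times[-1,0]$ with coordinate $y$ and put $\widehat W=W\cup Y\times[0,\infty)$. A \emph{characteristic} is an entire leaf of $\ker(d\lambda_s|_Y)$ for some $s$.

\emph{Step 1: covering the boundary.} Cover $Y$ by finitely many small round balls in a fixed finite atlas. If they are small enough, no ball contains a characteristic. Their boundary spheres are also more curved than any characteristic, so each characteristic meets them at a discrete set of times. Hence the union $S$ of the spheres meets every characteristic and contains none. By compactness, a thin closed neighbourhood $B$ of $S$ contains no characteristic. Nor does the complement $A$ of a thinner open neighbourhood.

Choose compact domains $A'\subset\Int A$ and $B'\subset\Int B$ whose interiors cover $Y$. Let $K_A$ be a small open neighbourhood of $A\setminus\Int A'$, and let $P_A=\Int A'\setminus\overline{K}_A$. Define $K_B$ and $P_B$ in the same way. If the neighbourhoods are small, then
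\[
Y=P_A\cup P_B,\qquad \overline K_A\subset P_B,\qquad\overline K_B\subset P_A,
\]
and neither $A\cup\overline K_A$ nor $B\cup\overline K_B$ contains a characteristic. We set
\[
X=\Int W\cup\big((K_A\cup K_B)\times[0,\infty)\big).
\]

\emph{Step 2: a cut over $A$.} Let $\mu$ be one of the forms $\lambda_s$. Every point of $A\cup\overline K_A$ lies on a characteristic segment with both ends outside this set. In a flow box around the segment there is a compactly supported function that increases at the point, and decreases along characteristics only near the ends. A large multiple of a finite sum of such functions is a function $F$ for which $\mu+dF$ is positive on the oriented characteristics near $A\cup\overline K_A$. Extend $F$ to $\widehat W$ with compact support. Near $A\cup\overline K_A$, the form $\mu+dF$ restricts to a contact form $\lambda_A$ on $Y$, and its Liouville field $L$ points outwards.

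Extend $L$ to $y\geq0$ so that $dy(L)>0$, with $L=\partial_y$ beyond a very thin layer. Its flow gives coordinates $(x,r)$ for $r\geq1-3\epsilon$, where $\epsilon>0$ is small and $r=1$ on $Y$. In them $\mu+dF=r\lambda_A$. We use this formula to extend $\mu$ over $K_A\times[0,\infty)$, and call the result the \emph{$A$-extension} of $\mu$.

Choose $H:\Int A\to(0,1]$ equal to $1$ on $A'$, tending to $0$ at $\partial A$, and such that the Reeb field of $\lambda_A/H$ is complete. For instance, take disjoint shells converging to $\partial A$, and let $H$ be on each of them a constant so small that crossing the shell takes time at least $1$. Define
\[
C=\{1-3\epsilon\leq rH\leq1-\epsilon\},\qquad V=X\cap\{rH\geq1-2\epsilon\}.
\]
Over $A'$ the set $C$ lies in $\Int W$, and the rest of it leaves $W$ through $K_A\times[0,\infty)$. So $C$ is a closed subset of $X$, on which $\mu+dF=(rH)(\lambda_A/H)$. It is therefore a collar as in Definition \ref{def:cut}. For small $\delta>0$,
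\begin{equation}\label{eq:room}
X\cap\big(P_A\times[-\delta,\infty)\big)\subset V\setminus C.
\end{equation}
By adding $dF$, cutting, and subtracting $dF$, we can thus change the form arbitrarily on the left-hand side of \eqref{eq:room}, as long as its differential stays symplectic. This set contains all of $K_B\times[0,\infty)$.

The same holds with $A$ and $B$ exchanged. The conditions on $F$, $\epsilon$ and $\delta$ are open in $\mu$. By compactness, one value of $\delta$ works for all $\mu$ in a $C^2$-neighbourhood $\mathcal U$ of the path.

\emph{Step 3: alternating the cuts.} Take a partition of unity $\varphi_A+\varphi_0+\varphi_B=1$ on $W$, with $\varphi_A$ supported in $P_A\times[-\delta,0]$, $\varphi_B$ in $P_B\times[-\delta,0]$, and $\varphi_0$ in $\Int W$. Subdivide $[0,1]$ and let $\Delta=\lambda_{s_{j+1}}-\lambda_{s_j}$. We pass from $\lambda_{s_j}$ to $\lambda_{s_{j+1}}$ by adding $\varphi_A\Delta$, $\varphi_0\Delta$ and $\varphi_B\Delta$, in this order. For a fine subdivision all intermediate forms lie in $\mathcal U$.

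Suppose that $\lambda_{s_j}$ carries its $A$-extension, and any extension over $K_B$. A cut over $A$ adds $\varphi_A\Delta$. In the same cut we replace the form on $K_B\times[0,\infty)$ by the $B$-extension of $\lambda_{s_j}+(\varphi_A+\varphi_0)\Delta$. This fits smoothly because $\varphi_0$ vanishes near $Y$. Next, a compactly supported path adds $\varphi_0\Delta$. Finally, a cut over $B$ adds $\varphi_B\Delta$ and replaces the form on $K_A\times[0,\infty)$ by the $A$-extension of $\lambda_{s_{j+1}}$. Induction on $j$ gives the chain.

\emph{Step 4: the trace.} The trace is $X\times\R$ with finitely many sets $V\times\{t\}$ removed. For each of them choose a vector field $\nu$ on $Y\times[-1,\infty)$ with $dy(\nu)>0$. We take it equal to $L$ along the frontier of $V$, and to $\partial_y$ near $(\partial K_A\cup\partial K_B)\times[0,\infty)$ and for large $y$. Each of the open sets $X$ and $X\setminus V$ meets every orbit of $\nu$ in an initial interval. Stretching these intervals shows that removing $V\times\{t\}$ does not change the manifold, by a diffeomorphism that preserves the levels and is the identity away from the level $t$ and away from the collar. In the same way $X\cong\Int W$. Away from the collar the forms are close to the given path, which proves the last assertion.
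\end{proof}

\begin{remark}\label{rem:concat}
The choices near different components of $Y$ are independent. Moreover, the initial extension over $K_B$ and the final extension over $K_A$ are arbitrary. Suppose that finitely many paths follow one another, on manifolds with a common boundary component near which they concatenate. We can make the choices of Step 1 on that component for all of them at once. The extensions over it can then be made to agree at each junction.
\end{remark}

\section{Existence of escaping Reeb flows in all dimensions}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A} for $n\geq2$]
Let $\overline N$ be the compact manifold, and let $R$ be the formal Reeb field of the almost contact structure. View $\overline N$ as a cobordism from a disk in $\partial\overline N$ to the complement of a larger disk, with side $S^{2n-1}\times[0,1]$. Take a Morse function $\tau$ on this cobordism with critical points $p_1,\dots,p_k$, of increasing values and non-decreasing indices between $1$ and $2n$ \cite{Mi}. All its regular levels are connected. Put
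\[
m_i=\sum_{j\leq i}(-1)^{\ind p_j}.
\]
After adding cancelling pairs of indices $(1,2)$ and $(2,3)$, we may assume that $\ind p_1=1$, and that $m_{i_0}=-1$ for some $i_0$ with $\ind p_{i_0}\leq2\leq\ind p_{i_0+1}$.

Let $\gamma_i$ be an arc from $p_i$ to $p_{i+1}$, or to the top of the cobordism if $i=k$. We take it so that $\tau$ increases along it and it is a gradient line near the critical points. Let $\gamma$ be the union of these arcs. It is an arc with one end on the boundary, so $N\setminus\gamma\cong N$ by a map isotopic to the inclusion. On $N\setminus\gamma$ the function $\tau$ has no critical point.

\emph{Step 1: the formal data.} We choose $\gamma$ so that $\nabla\tau$ is homotopic to $R$ on $N\setminus\gamma$. For generic $R$, the set $c$ where $\nabla\tau$ is a non-positive multiple of $R$ is an oriented $1$-manifold. Its boundary is $\sum(-1)^{\ind p_j}p_j$ modulo $\partial\overline N$, for a suitable orientation. The only obstruction to the homotopy is the class of $c$ in
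\[
H^{2n}(N\setminus\gamma)\cong H_1(\overline N,\partial\overline N\cup\gamma)\cong H_1(\overline N,\partial\overline N).
\]
In the last group it is represented by $c+\sum m_i\gamma_i$.

The manifold $\overline N$ is obtained from the level above $p_{i_0}$ by attaching handles of index at least $2$, and $\partial\overline N$ is connected. So the first homology of this level maps onto $H_1(\overline N,\partial\overline N)$. As $m_{i_0}=-1$, inserting a suitable loop into $\gamma_{i_0}$ removes the obstruction. We may now regard the almost contact structure as a family of non-degenerate $2$-forms on the levels of $\tau$ in $N\setminus\gamma$.

\emph{Step 2: the critical levels.} Let $p_i$ have index $q$. Let $W_i^-$ and $W_i^+$ be the levels just below and above it, with a small open ball around their point of $\gamma$ removed. No ball is removed from $W_1^-$. They are obtained from a common part $U$, which is connected and contains the side boundary, by adding
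\[
V^-=S^{q-1}\times D^{2n-q+1}\qquad\text{and}\qquad V^+=D^q\times S^{2n-q}
\]
along $\Sigma=S^{q-1}\times S^{2n-q}$. The small balls are removed from $V^\pm$.

The gradient flow identifies a neighbourhood of the critical level in $N\setminus\gamma$ with a trace as in Definition \ref{def:cut}. Indeed, thickening the deleted arcs to tubes, and the deleted critical point to a neighbourhood in its level, only removes a piece of a collar of the end. After a homotopy, the formal data on $W_i^-$ and $W_i^+$ agree on $U$ and on a two-sided collar of $\Sigma$.

A component of $V^\pm$ from which no ball was removed is itself a ball. This occurs only for $V^-$ when $q=1$, and for $V^+$ when $q=2n$. On such a ball we take the standard Liouville form. On the other components of $\Sigma$ we use Theorem \ref{thm:bem} to realize the induced almost contact structure, and we take its symplectization on the collar. Every remaining region of $W_i^\pm$ meets the boundary. Applying Theorem \ref{thm:gromov} to $U$, $V^-$ and $V^+$ separately, we get forms $\lambda_i^\pm$ on $W_i^\pm$ that realize the formal data. They differ by a cut, since the Reeb field of the closed manifold $\Sigma$ is complete.

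\emph{Step 3: between the critical levels.} The manifolds $W_i^+$ and $W_{i+1}^-$ are identified by a gradient-like flow tangent to $\gamma_i$. The formal data give a path of non-degenerate forms from $d\lambda_i^+$ to $d\lambda_{i+1}^-$. By Theorem \ref{thm:gromov} it is homotopic, with fixed ends, to the differential of a path from $\lambda_i^+$ to $\lambda_{i+1}^-$. Proposition \ref{prop:path} turns this path into a chain.

By Remark \ref{rem:concat}, the extensions along the side boundary agree across each critical level. The extensions along the small spheres belong to $V^\pm$, where nothing is required. So these chains and the cuts of Step 2 form a single chain. Its trace is diffeomorphic to $N\setminus\gamma$, and its Reeb flow is escaping. The Reeb field is positively transverse to the levels, on which $d\alpha$ realizes the formal data. Hence $\alpha$ lies in the given homotopy class.
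\end{proof}

The case $n=1$ is proved at the end of Section \ref{sec:B}.

\section{Functions adapted to a critical surface}\label{sec:adapted}

Let $(M,Z)$ be as in Theorem \ref{thm:B}. Orient $Z$ by a form $\Omega$ such that $dz/z^m\wedge\Omega>0$. We call $Z\times[-1,1]$ the \emph{neck}, and put $\overline M=M\setminus(Z\times(-1,1))$. On each of the two halves of the neck, $t=\int_{|z|}^1ds/s^m$ is a coordinate in $[0,\infty)$, and $dz/z^m=\sigma\,dt$ for a sign $\sigma$.

Fix a multicurve $\Gamma_0$ that cuts each component of $Z$ into two diffeomorphic connected surfaces, one declared positive and the other negative. We will add to it contractible circles called \emph{islands}. They are concentric circles in disjoint disks of $Z\setminus\Gamma_0$, called \emph{finger disks}, one in each disk. Inside an island the sign is reversed.

Let $\Gamma$ be the resulting multicurve. Around each of its components we take a thin annulus with coordinates $(\theta,x)\in\R/\Z\times[-\frac12,\frac12]$, such that $d\theta\wedge dx>0$ and $x$ has the sign of the region. The complement of the annuli and of the finger disks consists of two connected \emph{flat regions} in each component of $Z$.

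The boundary of $\overline M$ consists of two copies of $Z$. A point of it is \emph{outgoing} if $\sigma$ times its sign is positive, and \emph{incoming} if this product is negative. When working on one half of the neck or one copy of $Z$, we write $x$ in place of $\sigma x$. Then $x>0$ is outgoing and $dt\wedge d\theta\wedge dx>0$.

\begin{definition}\label{def:adapted}
A function $\tau:\overline M\to[0,3]$ without critical points, with $0<\tau<3$ in the interior, is \emph{adapted} to $\Gamma$ if the following hold for $h=\tau|_{\partial\overline M}$.
\begin{enumerate}
\item[(a)] $\partial_t\tau$ is positive at outgoing points and negative at incoming points.
\item[(b)] $h=0$ on incoming flat regions and $h=3$ on outgoing ones. On each open annulus, $h$ is a function of $x$ with $h'\neq0$. On each finger disk, $h$ is radial and takes each value in $(0,3)$ for at most two radii.
\item[(c)] For $0<c<3$, every component of $\tau^{-1}(c)\cap\Int\overline M$ has a boundary circle in an annulus of $\Gamma_0$.
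\end{enumerate}
An \emph{ascending arc} is an arc from an incoming flat region to an outgoing one along which $\tau$ has positive derivative.
\end{definition}

\begin{proposition}\label{prop:adapted}
There are a multicurve $\Gamma$, with islands on every component of $Z$, and a function $\tau$ adapted to it with the following property. Every path in $\overline M$ from an incoming flat region to an outgoing one is homologous, with fixed ends, to an ascending arc.
\end{proposition}

\begin{proof}
It is enough to obtain (a) at the critical points of $h$, where the sign of the outward derivative does not depend on the transverse vector used. At the other points we can tilt an outward vector field $\nu$ to give $d\tau(\nu)$ any value, and near $\Gamma$ we take this value to be $x$. A partition of unity gives a field with the signs required in (a). A diffeomorphism fixing the boundary then takes it to $\partial_t$.

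\emph{Step 1: a Morse function.} Start with $\Gamma_0$. Each component $N$ of $\overline M$ is a cobordism from its incoming part to its outgoing part. These two surfaces have the same Euler characteristic and no closed component. Choose a Morse function $\tau$ with the required boundary behavior and distinct critical values. We take its critical points to have index $1$ below the level $3/2$ and index $2$ above it \cite{Mi}. There are equally many of each index in $N$, and (c) holds.

The level $S$ of value $3/2$ in $N$ is connected, and $H_1(S)\to H_1(N)$ is onto. Join each flat region of $N$ to $S$ by a monotone arc. All the modifications below avoid these arcs and meet $S$ only in small disks. A path can follow one of the arcs, travel along $S$ while rising slowly, and follow another. So the last assertion of the proposition will hold.

\emph{Step 2: an island absorbs a critical point.} Let $p$ have index $1$. Join it to an incoming flat region by a descending gradient line. By the Morse lemma, continued along this line, there are cylindrical coordinates $(r,\phi,w)$ around it in which
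\[
\tau=\tau(p)-w^2+k(w)r^2,\qquad -w_0\leq w\leq\sqrt{\tau(p)}.
\]
Here $k$ is non-increasing, equal to $1$ for $|w|\leq w_0$ and to $0$ near the boundary. For small $\delta$, remove the finger $\{w>-\delta,\ r<\varrho(w)\}$, where $\varrho^2$ increases from $0$ to $\delta^2$ on $[-\delta,0]$ and $\varrho=\delta$ for $w\geq0$. Round the corner at its base. The new manifold is diffeomorphic to the old one, by a map supported near the finger, and it does not contain $p$.

The wall of the finger is a disk on which $h$ is radial. The function $h$ increases from the tip to the circle $w=0$, and then decreases to $0$. At the tip the outward derivative is $\partial_w\tau>0$. On the circle $w=0$ it is $-\partial_r\tau<0$. So we may take the circle $w=-\delta/2$ as an island.

Each level loses either disks or, for values in $[\tau(p),\tau(p)+\delta^2]$, a neighbourhood of its waist. In the second case what remains is a level just below $p$ with two disks removed. Hence (c) is preserved. Points of index $2$ are treated in the same way, using $3-\tau$, and give islands in the outgoing regions. We remove all critical points with disjoint fingers.

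\emph{Step 3: matching the two sides of $Z$.} An ascending arc has a neighbourhood $D^2\times[0,3]$ on which $\tau$ is the height. Create there a cancelling pair of indices $1$ and $2$, and absorb it as in Step 2. This replaces the height by a fixed function $\tau_1$ on $D^2\times[0,3]$, equal to the height near the side. It adds one island at each end of the arc. It preserves (c), since every component of every level of $\tau_1$ reaches the side. We call this operation \emph{inserting a tube}.

In each component of $\overline M$, the incoming and the outgoing flat regions have the same total number of islands. By inserting tubes we can therefore give all flat regions of $\partial\overline M$ the same positive number of islands. As the flat regions are connected, an isotopy near the boundary makes the finger disks and the islands agree on the two copies of $Z$.
\end{proof}

\section{$b^m$-Contact forms without periodic orbits}\label{sec:B}

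Given $\Gamma$ and an adapted function $\tau$, consider the sections $W$ of $\bT$ such that:
\begin{itemize}
\item $d\tau(W)>0$ on $\overline M$;
\item on the neck, $(dz/z^m)(W)$ has the sign of the region of $Z\setminus\Gamma$, and $d\theta(W)>0$ over $\Gamma$.
\end{itemize}
We call them \emph{compatible}. They vanish nowhere and form a convex set, so they lie in a single homotopy class.

\begin{proposition}\label{prop:form}
Let $\tau$ be adapted to a multicurve $\Gamma$ with islands on every component of $Z$. There is a positive $b^m$-contact form that satisfies (1)--(4) of Theorem \ref{thm:B} and whose Reeb field is compatible.
\end{proposition}

\begin{proof}
\emph{Step 1: the neck.} On each annulus put $\beta=\ell(1-x^2)\,d\theta$, where $\ell=1$ for $\Gamma_0$ and $\ell>0$ is small for the islands. By Stokes' theorem, $\beta$ extends to $Z$ so that $d\beta$ has the sign of each region. We can make $\int_D|d\beta|$ as small as we like on the finger disks $D$.

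Let $u_0$ be equal to the sign $\pm1$ outside the annuli, and on them to an odd non-decreasing function of $x$ with $u_0'(0)>0$. Let $v$ be a Morse function on $Z$ equal to $x$ on the annuli. Put $u=u_0+\delta'v$ with $\delta'>0$ small. Then $u\,d\beta+\beta\wedge du>0$, so $\alpha_0=u\,dz/z^m+\beta$ is an $\R^+$-invariant $b^m$-contact form on the neck.

We now perturb $\alpha_0$ on each half of the neck, over each annulus. Call the annulus \emph{concave}, and set $\varepsilon=1$, if $h'<0$ on that side. Otherwise set $\varepsilon=-1$. Let $\chi:[-\frac12,\frac12]\to[0,1]$ be equal to $1$ for $|x|\leq\frac14$ and to $0$ near the ends. Let $\kappa(t)=\delta\exp(-e^t)$, with $0<\delta<\frac1{16}$ small. Replace $\alpha_0$ by
\[
\lambda=u(x)\,dt+b\,d\theta,\qquad b=\ell\big(1-x^2+\varepsilon\kappa(t)\chi(x)\big).
\]
As $\kappa$ is flat in $z$ at $z=0$, this defines a smooth $b^m$-contact form $\lambda$ on the neck. Over the annuli its Reeb field is
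\begin{equation}\label{eq:V}
V=\frac{-b_x\,\partial_t+b_t\,\partial_x+u'\,\partial_\theta}{u'b-ub_x}.
\end{equation}
For small $\delta$, the function $-b_x$ has the sign of $x$. Also $b_th'\geq0$, with strict inequality at $x=0$. By (a), $d\tau(V)>0$ on the annuli of $\partial\overline M$.

Outside the annuli $V$ is close to $\partial_t$ over outgoing points and to $-\partial_t$ over incoming points, as $\delta'$ is small. So $d\tau(V)>0$, that is $d\tau\wedge d\lambda>0$, along all of $\partial\overline M$.

\emph{Step 2: the interior.} Let $\lambda_0$ be any smooth extension of $\lambda$ to $\overline M$. Fix $c\in(0,3)$, and orient $S=\tau^{-1}(c)\cap\Int\overline M$ by $d\tau$. By Stokes' theorem, the integral of $d\lambda_0$ over a component of $S$ is a sum of integrals of $\lambda$ over level circles of $h$.

A circle in an annulus of $\Gamma_0$ has $h'>0$, so it is oriented by $\partial_\theta$ and contributes $b>\frac12$. By (c) there is at least one such circle. By (b), a finger disk $D$ contributes at most $4(\int_D|d\beta|+\ell)$ in absolute value. We choose $\beta$ so that these terms add up to less than $\frac12$. Then $d\lambda_0$ has positive integral over every component of $S$, for every $c$.

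The form $d\lambda_0|_S$ is positive outside a compact set. So there is an area form on $S$ that agrees with it outside a compact set and has the same integrals. The difference is $d\eta_c$, for a $1$-form $\eta_c$ with compact support. Extend $\eta_c$ to a form with compact support in $\Int\overline M$. Then $d\tau\wedge d(\lambda_0+\eta_c)>0$ on the compact set $\tau^{-1}(c)$, and hence on the nearby levels. For $c=0$ and $c=3$ this holds with $\eta_c=0$.

Take a finite partition of unity $\varphi_j$ on $[0,3]$ subordinate to the resulting intervals, and put $\lambda=\lambda_0+\sum\varphi_j(\tau)\eta_{c_j}$. Then
\[
d\tau\wedge d\lambda=\sum\varphi_j(\tau)\,d\tau\wedge d(\lambda_0+\eta_{c_j})>0\quad\text{on }\overline M.
\]
So $V$ extends to a compatible section that spans $\ker d\lambda$ on all of $M$.

\emph{Step 3: the dynamics.} In the neck, $t$ increases over outgoing points and decreases over incoming ones. By \eqref{eq:V}, the region over each annulus is invariant, and $V$ is transverse to $\{x=0\}$. It crosses from the outgoing side to the incoming side exactly when the annulus is concave. Thus an orbit changes side at most once during a stay in the neck.

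Suppose that an orbit leaves $\overline M$ and comes back. It must cross $x=0$ over a concave annulus, at some height $t_*$. The function $b$ is conserved, so $x^2=\kappa(t)\chi(x)-\kappa(t_*)\leq\delta$ during the excursion. Hence $\chi=1$ there, $x$ decreases and $h(x)$ increases.

Extend $\tau$ to each half of the neck by $h$. Between any two visits to $\overline M$ this function is non-decreasing along the orbit. It increases at a definite rate while the orbit is in $\overline M\cup\{t\leq1\}$. As it is bounded, an orbit cannot visit $\overline M$ at arbitrarily large times.

So each orbit in $M\setminus Z$ eventually stays in the neck, with $t$ monotone. If $t$ had a finite limit, the $\omega$-limit set would be a non-empty invariant subset of $\{x=0\}$. This is impossible, so $t\to\infty$. The same argument applies in negative time. Hence $V$ is escaping on $M\setminus Z$.

\emph{Step 4: conclusion.} Lemma \ref{lem:average} gives a $b^m$-contact form $\alpha$, equal to $\lambda$ near $Z$, whose Reeb field is a positive multiple of $V$. This proves (1) and (2). The zeros of the Reeb field are the critical points of the Morse function $u$, which gives (3).

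On each component of $Z$ the dividing set $\{u=0\}$ is disconnected and has a contractible component. By Giroux's criterion \cite[Section 4.8]{Ge}, $\ker\alpha_0$ has an overtwisted disk in each end. The translates of $\alpha$ in $t$ converge to $\alpha_0$ with all derivatives, so (4) follows from Gray stability.
\end{proof}

It remains to reach every homotopy class. We do this by inserting tubes along a link, which has the same effect on the class as a Lutz twist.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with $(\Gamma,\tau)$ from Proposition \ref{prop:adapted} and a compatible section $W$. Call a link in $M$ \emph{good} if it consists of ascending arcs in $\overline M$ and of segments $\{q\}\times[-1,1]$ in the neck. Inserting a tube along each arc of a good link $L$ creates matching islands on the two copies of $Z$. So it gives a new adapted function. By convexity, this function has a compatible section $W_L$ equal to $W$ outside a tubular neighbourhood of $L$. By Proposition \ref{prop:form}, it is enough to show that the sections $W_L$ represent all homotopy classes.

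Recall from \cite[Section 4.2]{Ge} that two nowhere vanishing sections have a difference class in $H^2(M;\Z)\cong H_1(M;\Z)$. If it vanishes, they differ by the insertion of an element of $\pi_3(S^2)=\Z$ in a ball.

\emph{The difference class.} Fix a flat region $P\subset Z$. Every $a\in H_1(M;\Z)$ is represented by a good knot that crosses $P$ in the direction of $\partial_z$. Indeed, take a loop in the class $a$ that is transverse to $Z$ and has such a crossing. Slide the following crossings one after the other along $Z$ into flat regions, so that each arc has one incoming and one outgoing end.

For even $m$, the two copies of a point of $Z$ have opposite types, so this process closes up. For odd $m$ they have the same type, and the process closes up because the number of crossings is even, both $TM$ and $\bT$ being orientable. Now replace each arc by a homologous ascending one, and put the arcs in general position.

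Consider the meridian disk of this knot that lies in $P$. The normal component of $W_L$ changes sign across the new island, and along the island $W_L$ turns once. So $W_L$ has degree $s=\pm1$ relative to $W$ on this disk, where $s$ does not depend on the knot. The difference class of $W$ and $W_L$ is therefore $sa$, and it takes every value.

\emph{The Hopf invariant.} Let $L$ consist of two such knots, in the classes $a$ and $0$, crossing $P$ at nearby points. Close to $P$ they are two vertical strands in a box $D^2\times[c_1,c_2]$ on which $\tau$ is the height. Replace these strands by a braid with $k\in\Z$ half twists. This gives a good link $L_k$. In the box, parametrize both tubes by horizontal translations, and use the same function $\tau_1$ in both. Then the adapted function does not depend on $k$ outside the box, and we may take $W_{L_k}=W_L$ there.

Inside the box, $W_{L_k}$ is homotopic relative to the boundary to the following field. It is vertical outside the tubes, and on each horizontal slice of a tube it is the translate of one fixed map $D^2/\partial D^2\to S^2$ of degree $\pm1$. Its Pontryagin manifold is the braid with the constant framing. One half twist of two parallel strands is framed cobordant to one full twist of the framing. So $W_{L_k}$ differs from $W_L$ by $k$ times a generator of $\pi_3(S^2)$. Hence every class is reached.
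\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C} and of Theorem \ref{thm:A} for $n=1$]
Let $M$ be the double of $\overline N$, let $Z=\partial\overline N$ and take $m=2$. There is an isomorphism ${}^{b^2}TM\cong TM$ which, away from $Z$, only rescales $\partial_z$ by a positive factor. As $TM$ is trivial and $M$ retracts onto $\overline N$, every homotopy class of cooriented plane fields on $N$ extends to $M$.

Theorem \ref{thm:B} therefore gives, in each class, a contact form on $N$ with escaping Reeb flow. This proves Theorem \ref{thm:A} for $n=1$. The kernel of this form is overtwisted at infinity, so Corollary \ref{cor:C} follows from Theorem \ref{thm:eliashberg}.
\end{proof}

\section{Open problems}

The forms of Theorem \ref{thm:A} have no controlled behavior at infinity when $n\geq2$. Does Theorem \ref{thm:B} hold in these dimensions? Our proof extends area forms from the boundary of a surface, and this has no direct analogue for symplectic forms.

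In dimension three, Theorem \ref{thm:B} and Proposition \ref{prop:geod} show that periodic orbits away from $Z$ can be forced by the $b^m$-contact structure, but never by its formal class. It would be interesting to characterize the structures that force them. Our examples have many contractible dividing curves, and we do not know whether their number can be bounded independently of $M$.

Finally, an escaping Reeb flow has infinite contact volume, by Poincar\'e recurrence. Does every punctured almost contact manifold of dimension at least five carry a complete Reeb flow of \emph{finite} volume without periodic orbits?

\end{document}
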